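\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator*{\essosc}{ess\,osc}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Continuity under null Lagrangian bounds]{A necessary and sufficient condition for continuity under null Lagrangian bounds}
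\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which distributions of $K$ and $A$ force the continuity of all $\phi\in W^{1,n}_\loc(\Omega)$ satisfying
\[
\abs{\nabla\phi}^n\le K\bigl(\ip{\nabla\phi}{\xi}+A\bigr)
\]
with a divergence-free $\xi\in L^{n/(n-1)}_\loc(\Omega,\R^n)$. For $n\ge3$, the answer is the convergence of one explicit integral. In the plane this integral test is neither necessary nor sufficient, and we find the criterion that replaces it. This completes a theorem of Kangasniemi and Onninen, who assumed $K\in L^p$ and $A\in L^q$ with $1/p+1/q<1$. We also characterize the pairs of rearrangement-invariant spaces which yield continuity for $\abs{Df}^n\le K\det Df+\Sigma$. In particular, for exponentially integrable $K$ and $\Sigma\in L\log^\mu L$, the sharp condition is $\mu>n$.
\end{abstract}

\maketitle

\section{Introduction}

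Fix $n\ge2$ and write $n'=n/(n-1)$. Given an open set $\Omega\subset\R^n$ and measurable $K,A\colon\Omega\to[0,\infty)$, we call $\phi\in W^{1,n}_\loc(\Omega)$ a \emph{solution} if
\begin{equation}\label{eq:main}
\abs{\nabla\phi}^n\le K\bigl(\ip{\nabla\phi}{\xi}+A\bigr)\qquad\text{a.e.\ in }\Omega
\end{equation}
for some weakly divergence-free $\xi\in L^{n'}_\loc(\Omega,\R^n)$. Kangasniemi and Onninen \cite[Theorem 1.1]{KO} proved that solutions are continuous if $K\in L^p_\loc$ and $A\in L^q_\loc$ with $1/p+1/q<1$. Here and below, continuity means having a continuous representative. We replace their hypothesis by one that is necessary and sufficient.

Let $g^*(s)=\inf\{t\ge0:\abs{\{g>t\}}\le s\}$ be the decreasing rearrangement of $g\ge0$. A \emph{pair of profiles} consists of non-increasing functions $k\colon(0,1]\to[1,\infty)$ and $a\colon(0,1]\to(0,\infty)$. We say that $(k,a)$ \emph{forces continuity} if every solution with $\abs{\Omega}\le1$, $K^*\le k$ and $A^*\le a$ is continuous. No further regularity is required of the profiles.

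\begin{thm}\label{thm:integral}
Let $n\ge3$. A pair of profiles $(k,a)$ forces continuity if and only if
\begin{equation}\label{eq:test}
\int_0^1\left(\int_0^s a(t)\dd t\right)^{\frac1n}\left(\int_s^1k(t)^{\frac1{n-1}}\frac{\dd t}{t}\right)^{-\frac1n}k(s)^{\frac1{n-1}}\frac{\dd s}{s}<\infty.
\end{equation}
\end{thm}

For $n=2$, both implications are false; see Remark \ref{rem:examples}. The next criterion holds in every dimension. Throughout the article, we write
\[
k_j=k(2^{-j})\quad\text{and}\quad a_j=2^{-j}a(2^{-j}),\qquad j=0,1,2,\dots
\]

\begin{thm}\label{thm:general}
Let $n\ge2$. A pair of profiles $(k,a)$ forces continuity if and only if there is a positive sequence $(h_j)_{j\ge0}$ such that
\begin{gather}
\sum_{j\ge0}a_jh_j<\infty,\tag{W1}\label{W1}\\
\sum_{m\ge0}\ \max_{j\le m}\ 2^{j-m}\Bigl(\frac{k_m}{k_m+h_j}\Bigr)^{\frac1{n-1}}<\infty,\tag{W2}\label{W2}\\
h_{j-1}^{1/n'}\le h_j^{1/n'}+k_j^{-1/n}\quad\text{for all }j\ge1.\tag{W3}\label{W3}
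\end{gather}
If no such sequence exists, then on a cube $Q$ with $\abs Q\le1$ there is a solution $\phi\in W^{1,n}_0(Q)$, with $\xi\in L^{n'}(Q,\R^n)$, $K^*\le k$ and $A^*\le a$, which is unbounded above near the center of $Q$.
\end{thm}

The theorem of \cite{KO} corresponds to $k=Cs^{-1/p}$, $a=Cs^{-1/q}$ and $h_j=2^{\gamma j}$ with $1/p<\gamma<1-1/q$. Its modulus of continuity is recovered in Remark \ref{rem:modulus}.

\subsection{Distortion inequalities with defects}
Suppose that $f\in W^{1,n}_\loc(\Omega,\R^n)$ satisfies
\begin{equation}\label{eq:defect}
\abs{Df}^n\le K\det Df+\Sigma\qquad\text{a.e.\ in }\Omega,
\end{equation}
where $K\ge1$, $\Sigma\ge0$, and $\abs{Df}$ is the operator norm. Then each coordinate of $f$ solves \eqref{eq:main}, with $A=\Sigma/K$ and with $\xi$ a row of the cofactor matrix of $Df$. Dole\v{z}alov\'a, Kangasniemi and Onninen \cite[Problem 1.1]{DKO} asked for a necessary and sufficient condition on $K$ and $\Sigma$ for the continuity of $f$. In terms of distributions, our criterion answers this when $k$ does not grow too slowly.

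\begin{thm}\label{thm:maps}
Let $n\ge2$, and let $(k,a)$ be a pair of profiles.
\begin{enumerate}
\item If some positive sequence satisfies \eqref{W1}--\eqref{W3}, then every $f\in W^{1,n}_\loc(\Omega,\R^n)$ satisfying \eqref{eq:defect} with $\abs\Omega\le1$, $K^*\le k$ and $(\Sigma/K)^*\le a$ is continuous.
\item If no such sequence exists and $\int_0^1(sk(s))^{-1}\dd s<\infty$, then some discontinuous $f\in W^{1,n}(Q,\R^n)$ on a cube $Q$ satisfies \eqref{eq:defect} with $K^*\le k$ and $\Sigma^*\le a$.
\end{enumerate}
\end{thm}

The counterexample has a bound on $\Sigma$ itself, which is stronger than a bound on $\Sigma/K$. When $\int_0^1(sk(s))^{-1}\dd s=\infty$, we do not obtain a characterization of individual profiles for \eqref{eq:defect}. The next result, on function spaces, has no such restriction.

\subsection{Function spaces and the critical line}
If $\xi=0$, then $\abs{\nabla\phi}^n\le KA$. Stein's theorem \cite{St} on gradients in $L^{n,1}$ therefore suggests the simpler condition
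\begin{equation}\label{eq:naive}
\int_0^1\bigl(s\,k(s)\,a(s)\bigr)^{\frac1n}\frac{\dd s}{s}<\infty.
\end{equation}
This does not force continuity in any dimension, by Remark \ref{rem:examples}. It is, however, the correct condition when imposed on entire spaces.

Call a non-empty set $X$ of non-negative integrable functions on $(0,1)$ a \emph{symmetric class} if it contains every $g\ge0$ for which there are $g_0\in X$ and $C>0$ with $\int_0^sg^*\le C\int_0^s(1+g_0^*)$ for all $s\in(0,1)$. Examples are the positive cones of all rearrangement-invariant Banach function spaces \cite[Chapter 2]{BS}, and of the Lorentz spaces $L^{p,r}$ with $1<p<\infty$ and $0<r\le\infty$. We write $K\in X_\loc$ if $(K|_B)^*\in X$ for every ball $B\Subset\Omega$ with $\abs B\le1$.

\begin{thm}\label{thm:spaces}
Let $n\ge2$. For symmetric classes $X$ and $Y$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
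\item Condition \eqref{eq:naive} holds for all profiles $k\in X$ and $a\in Y$.
\item All solutions of \eqref{eq:main} with $K\in X_\loc$ and $A\in Y_\loc$ are continuous.
\item All $W^{1,n}_\loc$-solutions of \eqref{eq:defect} with $K\in X_\loc$ and $\Sigma/K\in Y_\loc$ are continuous.
\item All $W^{1,n}_\loc$-solutions of \eqref{eq:defect} with $K\in X_\loc$ and $\Sigma\in Y_\loc$ are continuous.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:scales}
Let $1<p<\infty$, $1/p+1/q=1$, $r_1,r_2\in(0,\infty]$, and $\alpha,\beta,\mu\ge0$. The conditions of Theorem \ref{thm:spaces} hold
\begin{enumerate}
\item for $(L^{p,r_1},L^{q,r_2})$ if and only if $1/r_1+1/r_2\ge n$;
\item for $(L^p\log^\alpha L,L^q\log^\beta L)$ if and only if $\alpha/p+\beta/q>n-1$;
\item for $(L\log^\mu L,L^\infty)$ if and only if $\mu>n-1$;
\item for $(\exp L,L\log^\mu L)$ if and only if $\mu>n$.
\end{enumerate}
In the last case, continuity fails for $\mu=n$ even if $\exp(\lambda K)\in L^1$ for all $\lambda>0$.
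\end{cor}

For \eqref{eq:defect} with bounded $K$, the threshold $\Sigma\in L\log^\mu L$, $\mu>n-1$, was found in \cite[Theorem 1.2]{DKO}. For $\exp(\lambda K)\in L^1_\loc$, continuity was known when $\mu>\lambda>n+1$, and planar counterexamples were known when $\mu<2$; see \cite[Theorems 1.6 and 1.7]{DKO}. Part (4) closes this gap. The same article has planar counterexamples on the line $1/p+1/q=1$. The main results of the subsequent work \cite{KOZ} on values of finite distortion assume $1/p+1/q<1$.

\subsection{The strategy of the proof}
The method of \cite{KO} is to multiply \eqref{eq:main} by a function of $\phi$, so that the null Lagrangian integrates to zero, and then to apply a superlevel Sobolev inequality. In our notation, this amounts to using a non-decreasing $h$. To allow $h$ to decrease, we use a multiplier that also depends on the sizes of $K$, $A$ and $\xi$. The null Lagrangian then leaves an error. We control it by Lipschitz truncation \cite{AF} of a potential of $\xi$, a device used for instance in \cite{BDS}.

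For necessity, convex duality turns the absence of $h$ into a plan for moving the mass of $A$ from small scales to larger ones. We realize this plan by staircase laminates, a tool due to Faraco \cite{Fa}; see also \cite{AFS}. In the plane, the mass of $K$ can be moved profitably as well, which calls for a second construction.

\subsection{The structure of this article}
Section \ref{sec:prelim} collects tools, and Section \ref{sec:weights} compares the conditions on $h$. Sufficiency is proved in Section \ref{sec:suff}, and the counterexamples are built in Section \ref{sec:counter}. Section \ref{sec:proofs} completes the proofs of the main results.

\section{Preliminaries}\label{sec:prelim}

Inequality \eqref{eq:main} persists if $K$ is increased. Indeed, at a.e.\ point either $K=0$ and $\nabla\phi=0$, or $K>0$; in both cases $\ip{\nabla\phi}{\xi}+A\ge0$. It also persists if $(\phi,\xi)$ is replaced by $(-\phi,-\xi)$.

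\subsection{Sobolev functions}
The first lemma is a dyadic form of the superlevel Sobolev inequality \cite[Proposition 1.7]{KO}.

\begin{lemma}\label{lem:bands}
Let $D$ be bounded and open with $\abs D\le2^{-N}$, and let $0\le u\in W^{1,n}_0(D)$. For $j\ge N$, put $t_j=u^*(2^{-j})$ and $E_j=\{t_j<u<t_{j+1}\}$. Then $\abs{\bigcup_{i\ge j}E_i}\le2^{-j}$, there are $u_j\in W^{1,n}_0(D)$ with $\nabla u_j=\chi_{E_j}\nabla u$, and
\[
\norm{u}_{L^\infty(D)}\le C(n)\sum_{j\ge N}2^{j/n'}\int_{E_j}\abs{\nabla u}.
\]
\end{lemma}
\begin{proof}
We have $\abs{\{u>t_j\}}\le2^{-j}$, $t_N=0$, and $t_j\to\norm u_{L^\infty}$. Take $u_j=\min((u-t_j)^+,t_{j+1}-t_j)$. If $t_{j+1}>t_j$, then $u_j=t_{j+1}-t_j$ on the set $\{u\ge t_{j+1}\}$, whose measure is at least $2^{-j-1}$. Apply $\norm{u_j}_{L^{n'}}\le C(n)\norm{\nabla u_j}_{L^1}$ and sum over $j$.
\end{proof}

\begin{lemma}[{\cite[Lemma 2.2]{KO}}]\label{lem:spheres}
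Let $\phi\in W^{1,n}(B(x_0,R))$. For a.e.\ $\rho\in(0,R)$ there are numbers $M_1\le M_2$ such that $(\phi-M_2)^+$ and $(M_1-\phi)^+$ belong to $W^{1,n}_0(B(x_0,\rho))$, and
\[
(M_2-M_1)^n\le C(n)\rho\int_{\partial B(x_0,\rho)}\abs{\nabla\phi}^n\dd\mathcal H^{n-1}.
\]
\end{lemma}

\subsection{Divergence-free fields}
If $\xi\in L^{n'}(D,\R^n)$ is divergence-free, then by density $\int_D\ip{\nabla\eta}{\xi}=0$ for all $\eta\in W^{1,n}_0(D)$. We need an estimate for the integral over a subset.

\begin{lemma}\label{lem:flux}
Let $B_0$ be a ball and let $\xi\in L^{n'}(B_0,\R^n)$ be divergence-free. There is a non-negative $g\in L^{n'}(B_0)$ with the following property. If $\eta\in W^{1,n}_0(B_0)$, $U\subset B_0$ is measurable, $\lambda\ge0$, and $g\le\lambda$ a.e.\ in $\{\nabla\eta\ne0\}\setminus U$, then
\[
\Bigl|\int_U\ip{\nabla\eta}{\xi}\Bigr|\le C(n)\lambda\int_U\abs{\nabla\eta}.
\]
\end{lemma}
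\begin{proof}
By the $L^{n'}$-version of the Poincar\'e lemma \cite[Section 4]{IL}, $\xi=\divg S$ for an antisymmetric matrix field $S\in W^{1,n'}(B_0,\R^{n\times n})$. By \cite{Ha}, there is a non-negative $g\in L^{n'}(B_0)$ such that $\abs{S(x)-S(y)}\le\abs{x-y}(g(x)+g(y))$ for $x,y$ outside a null set. Hence $S$ agrees a.e.\ in $\{g\le\lambda\}$ with an antisymmetric $C(n)\lambda$-Lipschitz field $S'$ on $\R^n$.

The field $\xi'=\divg S'$ is divergence-free, is bounded by $C(n)\lambda$, and equals $\xi$ a.e.\ in $\{g\le\lambda\}$. Thus $\ip{\nabla\eta}{\xi-\xi'}$ has integral zero over $B_0$ and vanishes a.e.\ outside $U$. We may therefore replace $\xi$ by $\xi'$ in the integral over $U$.
\end{proof}

\subsection{Laminates}
A \emph{splitting} replaces a point mass at a matrix $G$ by two point masses with the same total mass and barycenter $G$, placed at matrices whose difference has rank at most one. By a \emph{laminate} with barycenter $G$, we mean a finite convex combination of measures obtained from the Dirac mass at $G$ by finitely many splittings.

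\begin{lemma}\label{lem:laminate}
Consider a laminate on $\R^{d\times n}$ with barycenter $G$ and with atoms $G_l$ of masses $\lambda_l$, where repeated atoms are allowed. Let $D\subset\R^n$ be bounded, open and convex, and let $\eps>0$. Every affine map with differential $G$ agrees on $\partial D$ with a Lipschitz map $F$ for which $D$ has a measurable partition into sets $D_l$ with $\abs{D_l}=\lambda_l\abs D$ and $\abs{DF-G_l}<\eps$ a.e.\ in $D_l$.
\end{lemma}

For one sequence of splittings, this is \cite[Lemma 3.2]{MS}; see also \cite[Proposition 2.3]{AFS}. For a convex combination, first cut $D$ by parallel hyperplanes into pieces of the required volumes.

\section{Weights}\label{sec:weights}

A \emph{weight} is a positive sequence $h$ satisfying \eqref{W1} and
\begin{equation}\label{eq:weight}
\sum_j(k_j/h_j)^{\frac1{n-1}}<\infty.
\end{equation}
Taking $j=m$ shows that \eqref{W2} implies \eqref{eq:weight}. Every weight tends to infinity. We use the notation
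\begin{equation}\label{eq:delta}
\delta_j=k_j^{-1/n}h_j^{-1/n'}=k_j^{-1}(k_j/h_j)^{1/n'},
\end{equation}
in which \eqref{W3} reads $h_{j-1}\le(1+\delta_j)^{n'}h_j$.

\begin{lemma}\label{lem:monotone}
Let $n\ge2$. A non-decreasing weight exists if and only if \eqref{eq:test} holds.
\end{lemma}
\begin{proof}
Both statements fail unless $a$ is integrable, so assume that it is. A non-decreasing weight exists if and only if there is a non-increasing $\omega\colon(0,1]\to(0,\infty)$ with
\begin{equation}\label{eq:omega}
\int_0^1a\omega\dd s<\infty\quad\text{and}\quad\int_0^1(k/\omega)^{\frac1{n-1}}\frac{\dd s}s<\infty.
\end{equation}
Indeed, take $\omega=h_j$ on $(2^{-j},2^{1-j}]$ in one direction, and $h_j=\omega(2^{-j-1})$ in the other.

For $r=0,1,\dots$, define $s_r$ by $\int_{s_r}^1k^{1/(n-1)}\dd t/t=2^r$, and let $T_r=\int_0^{s_r}a$. Splitting the integral at these points shows that \eqref{eq:test} is equivalent to
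\begin{equation}\label{eq:dyadic}
\sum_r2^{r/n'}T_r^{1/n}<\infty.
\end{equation}
Given \eqref{eq:dyadic}, put $\omega=(2^r/T_r)^{1/n'}$ on $(s_{r+1},s_r]$, and $\omega=\omega(s_0)$ on $(s_0,1]$. The interval $(s_{r+1},s_r]$ contributes at most $2^{r/n'}T_r^{1/n}$ to each integral in \eqref{eq:omega}.

Conversely, \eqref{eq:omega} implies that $\sum_r(T_r-T_{r+1})\omega(s_r)$ and $\sum_r2^r\omega(s_r)^{-1/(n-1)}$ converge. By H\"older's inequality, so does $\sum_r2^{r/n'}(T_r-T_{r+1})^{1/n}$. Since $T_r^{1/n}\le\sum_{l\ge r}(T_l-T_{l+1})^{1/n}$, we obtain \eqref{eq:dyadic}.
\end{proof}

\begin{lemma}\label{lem:high}
Let $n\ge3$. If some weight satisfies \eqref{W3}, then some non-decreasing weight satisfies \eqref{W2}.
\end{lemma}
\begin{proof}
Since $1/n'\ge1/(n-1)$, \eqref{eq:weight} and \eqref{eq:delta} give $\sum\delta_j<\infty$. Multiplying $h_j$ by the bounded factor $\prod_{i\le j}(1+\delta_i)^{n'}$, we may assume that $h$ is non-decreasing.

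Let $\tilde h_j=\sup_{l\ge0}2^{-3l/2}h_{j+l}$. As $a_j\le2^la_{j+l}$, we have $\sum a_j\tilde h_j\le C\sum a_jh_j$. Thus $\tilde h$ is finite, non-decreasing, and satisfies \eqref{W1}. Moreover, $n-1\ge3/2$ gives $2^{j-m}(k_m/\tilde h_j)^{1/(n-1)}\le(k_m/h_m)^{1/(n-1)}$ for $j\le m$, and \eqref{W2} follows.
\end{proof}

\begin{lemma}\label{lem:plane}
Let $n=2$. If a weight $h'$ satisfies \eqref{W3} and a weight $h''$ satisfies \eqref{W2}, then some weight satisfies both.
\end{lemma}
\begin{proof}
The numbers $\eps_m=k_m/h'_m+\max_{j\le m}2^{j-m}k_m/(k_m+h''_j)$ are summable. Define
\[
h_j=\sup\bigl(\{h'_j\}\cup\{2^{j-m}k_m/\eps_m:m>j,\ 2^{j-m}\ge2\eps_m\}\bigr).
\]
For each $m$ occurring here, $k_m/(k_m+h_j'')\le2^{m-j}\eps_m\le1/2$. Hence $h_j''\ge k_m$ and $2^{j-m}k_m/\eps_m\le2h_j''$. So $h\le h'+2h''$, which gives \eqref{W1}. By construction, the $m$th term of \eqref{W2} for $h$ is at most $2\eps_m$.

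Finally, consider the term indexed by $m$ in the definition of $h_{j-1}$. If $m>j$, it is half of a term in the definition of $h_j$. If $m=j$, it is at most $h_j'$. Thus $h_{j-1}\le\max(h'_{j-1},h_j)$, and \eqref{W3} follows.
\end{proof}

\section{Sufficiency in Theorem \ref{thm:general}}\label{sec:suff}

Let $h$ satisfy \eqref{W1}--\eqref{W3}, and let $\eps_m$ denote the $m$th term of the series in \eqref{W2}. Fix a solution $\phi$ with $\abs\Omega\le1$, $K^*\le k$ and $A^*\le a$, and fix a ball $B_0\Subset\Omega$. In this section, $C$ may depend on $n,k,a,h,\phi,\xi$ and $B_0$.

\begin{prop}\label{prop:max}
If $B\subset B_0$ is a ball with $\abs B\le2^{-N}$, $N\ge0$, and $M\in\R$ is such that $u=(\phi-M)^+\in W^{1,n}_0(B)$, then
\[
\norm u_{L^\infty(B)}\le C\Bigl(\sum_{m\ge N}\eps_m\Bigr)^{1/n'}.
\]
\end{prop}
\begin{proof}
\emph{Step 1: the multiplier.} We first stop $h$ from decreasing just before $k$ doubles. Let $e(i)$ be the least $m$ with $k_m>2k_i$, or $\infty$ if there is none. Call $i\ge1$ \emph{bad} if $h_i/k_i>2^{(e(i)-i)/2}$. For bad $i$, we have $\delta_i\le k_i^{-1}2^{-(e(i)-i)/4}$.

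The indices with $2^r\le k_i<2^{r+1}$ form an interval, and $e(i)$ lies beyond its right end. The bad indices in this interval thus contribute at most $C2^{-r}$ to $\sum\delta_i$. Consequently,
\[
\tilde h_i=h_i\prod_{l\le i,\ l\text{ bad}}(1+\delta_l)^{n'}
\]
satisfies $h\le\tilde h\le Ch$, and $\tilde h_{i-1}\le\tilde h_i$ for bad $i$. For $j\le m$ and $j<i$, set
\[
H_{j,m}=\min_{j\le l\le m}\tilde h_l,\qquad\Delta_{j,i}=H_{j,i-1}-H_{j,i}\ge0,\qquad\kappa_{j,m}=\frac{k_m}{k_m+H_{j,m}}.
\]
We claim that
\begin{equation}\label{eq:kernel}
\Delta_{j,i}^n\,\kappa_{j,m}\le C2^{(m-i)/2}\qquad\text{for }j<i\le m.
\end{equation}
Suppose that $\Delta_{j,i}>0$. Then $H_{j,i}=\tilde h_i<\tilde h_{i-1}$, so $i$ is not bad, and \eqref{W3} gives $\Delta_{j,i}^n\le C(\delta_ih_i)^n=Ch_i/k_i$. This proves \eqref{eq:kernel} if $m\ge e(i)$.

If $m<e(i)$, then $\kappa_{j,m}\le2k_i/H_{j,m}$, so $\Delta_{j,i}^n\kappa_{j,m}\le Ch_i/H_{j,m}$. Here $H_{j,m}=\tilde h_l$ for some $l\in[i,m]$, and \eqref{W3} gives $h_i^{1/n'}\le h_l^{1/n'}+m-i$. Since $\inf h>0$, we get $h_i/H_{j,m}\le C(1+m-i)^2$. This proves \eqref{eq:kernel}.

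\emph{Step 2: scales.} Take $E_j$ and $u_j$ from Lemma \ref{lem:bands}, and $g$ from Lemma \ref{lem:flux}. Put $\lambda_i=g^*(2^{-i})$. The sequence $x_i=2^{-i/n'}\lambda_i$ is in $\ell^{n'}$, and hence so is $y_m=\sum_{i\le m}2^{-(m-i)/4}x_i$.

On $E=\bigcup_{j\ge N}E_j$, define $j(x)$ by $x\in E_{j(x)}$. Let $m(x)$ be the least $m\ge j(x)$ such that
\[
K(x)\le k_m,\qquad A(x)\le2^ma_m,\qquad g(x)\le\lambda_m.
\]
Then $\abs{\{m(x)>m\}}\le4\cdot2^{-m}$ for $m\ge N$. So $m(x)$ is finite a.e., and
\begin{equation}\label{eq:scales}
\abs{\{x\in E:m(x)=m\}}\le8\cdot2^{-m}.
\end{equation}
Define functions on $E$ by
\[
H=H_{j(x),m(x)},\qquad\kappa=\kappa_{j(x),m(x)},\qquad L=\sum_{j(x)<i\le m(x)}\Delta_{j(x),i}\lambda_i.
\]
At a point with $j(x)=j$ and $m(x)=m$, we have
\begin{equation}\label{eq:pointwise}
HA\le C2^ma_mh_m,\qquad2^j\kappa^{\frac1{n-1}}\le2^m\eps_m,\qquad L\kappa^{\frac1n}\le C2^{m/n'}y_m.
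\end{equation}
The first bound uses $H\le\tilde h_m$. The second uses that $H\ge h_l$ for some $l\in[j,m]$. The third follows from \eqref{eq:kernel} and $1/n'-1/(2n)\ge1/4$.

\emph{Step 3: the energy estimate.} Let $U_{j,i}=E_j\cap\{m(x)\ge i\}$. On $E_j$ we have $H=\tilde h_j-\sum_{i>j}\Delta_{j,i}\chi_{U_{j,i}}$, where $\sum_i\Delta_{j,i}\le\tilde h_j$. The integral of $\ip{\nabla u_j}{\xi}$ vanishes, and $g\le\lambda_i$ on $E_j\setminus U_{j,i}$. Applying Lemma \ref{lem:flux} to $u_j$ and each $U_{j,i}$, we get
\[
\int_{E_j}H\ip{\nabla u}{\xi}\le C\int_{E_j}L\abs{\nabla u}.
\]
Now $1/\kappa=1+H/k_{m(x)}$, and $\abs{\nabla u}^n/k_{m(x)}\le\ip{\nabla u}{\xi}+A$ a.e.\ in $E$. With Young's inequality, it follows that
\begin{align*}
\int_{E_j}\frac{\abs{\nabla u}^n}\kappa&\le\int_{E_j}\bigl(\abs{\nabla u}^n+HA+CL\abs{\nabla u}\bigr)\\
&\le\frac12\int_{E_j}\frac{\abs{\nabla u}^n}\kappa+\int_{E_j}\bigl(\abs{\nabla u}^n+HA+C(L\kappa^{1/n})^{n'}\bigr).
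\end{align*}
The left side is finite because $H\le\tilde h_j$ on $E_j$. We absorb the first term, sum over $j$, and use \eqref{eq:scales} and \eqref{eq:pointwise} to obtain
\[
\int_E\frac{\abs{\nabla u}^n}\kappa\le2\int_{B_0}\abs{\nabla\phi}^n+C\sum_m\bigl(a_mh_m+y_m^{n'}\bigr)\le C.
\]
Lemma \ref{lem:bands} and H\"older's inequality now give
\[
\norm u_{L^\infty(B)}\le C\Bigl(\int_E\frac{\abs{\nabla u}^n}\kappa\Bigr)^{\frac1n}\Bigl(\int_E2^{j(x)}\kappa^{\frac1{n-1}}\Bigr)^{\frac1{n'}}\le C\Bigl(\sum_{m\ge N}\eps_m\Bigr)^{\frac1{n'}}.\qedhere
\]
\end{proof}

Let $B(x_0,R)\subset B_0$ have measure at most $2^{-N}$, and let $0<r<R$. By averaging against $\dd\rho/\rho$, choose $\rho\in(r,R)$ for which Lemma \ref{lem:spheres} applies and
\[
\rho\int_{\partial B(x_0,\rho)}\abs{\nabla\phi}^n\dd\mathcal H^{n-1}\le\frac1{\log(R/r)}\int_{B(x_0,R)}\abs{\nabla\phi}^n.
\]
Applying Proposition \ref{prop:max} to $\phi$ and $-\phi$ on $B(x_0,\rho)$, we get
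\begin{equation}\label{eq:modulus}
\essosc_{B(x_0,r)}\phi\le\frac{C\norm{\nabla\phi}_{L^n(B(x_0,R))}}{\log^{1/n}(R/r)}+C\Bigl(\sum_{m\ge N}\eps_m\Bigr)^{1/n'}.
\end{equation}
Letting $r\to0$ and then $R\to0$, we see that the essential oscillation of $\phi$ tends to zero at every point. Hence $\phi$ is continuous; see \cite[Lemma 4.2]{KO}.

\begin{rem}\label{rem:modulus}
For $k=Cs^{-1/p}$, $a=Cs^{-1/q}$ and $h_j=2^{\gamma j}$ with $1/p<\gamma<1-1/q$, the numbers $\eps_m$ decay geometrically. Taking $R=\sqrt r$ in \eqref{eq:modulus} gives the modulus of continuity $o(\log^{-1/n}(1/r))$.
\end{rem}

\section{Construction of discontinuous solutions}\label{sec:counter}

In this section, $C$ and $c$ denote positive constants depending only on $n$.

\subsection{Blocks}
We treat \eqref{eq:main} and \eqref{eq:defect} together. A \emph{matrix state} is a matrix $G\in\R^{n\times n}$, and for it we put $\cN(G)=\cE(G)=\abs G^n$ and $J(G)=\det G$. A \emph{scalar state} is a pair $G=(v,w)\in\R^2\times\R^2$, identified with the $2\times n$ matrix with rows $(v_1,v_2,0,\dots,0)$ and $(-w_2,w_1,0,\dots,0)$. For it we put
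\[
\cN(G)=\abs v^n,\qquad J(G)=\ip vw,\qquad\cE(G)=\abs v^n+\abs w^{n'}.
\]
A scalar state has rank at most one exactly when $\ip vw=0$.

\begin{defn}
A scalar or matrix \emph{block} with constant $C_0\ge1$ consists of a finite interval $I$ of indices, numbers $d_j\ge0$, and laminates $\nu_j$ of states of the given kind, for $j\in I$. The barycenter of $\nu_j$ is $b_j\,e_1\otimes e_1$, where $b_j=2^{j/n}d_j$, and every atom carries a \emph{label} in $I$. The \emph{volume} of an atom of $\nu_j$ is $2^{-j}$ times its mass. We require that
\begin{enumerate}[label=(B\arabic*)]
\item $\sum_jd_j\ge1/C_0$;
\item $\sum_j2^{-j}\int\cE\dd\nu_j\le C_0$;
\item the atoms with label $m$ have total volume at most $C_02^{-m}$;
\item each atom with label $m$ satisfies $\cN<C_0k_mJ$ or $\cN+\abs J<C_02^ma_m$.
\end{enumerate}
We say that $(k,a)$ \emph{admits blocks} with constant $C_0$ if such blocks exist with $\min I$ arbitrarily large.
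\end{defn}

When $n=2$, a matrix block is also a scalar block, with constant $2C_0$.

\begin{lemma}\label{lem:glue}
If $(k,a)$ admits scalar blocks, then an unbounded solution as in Theorem \ref{thm:general} exists. If $(k,a)$ admits matrix blocks with constant $C_0$, then on a cube $Q$ with $\abs Q\le1$ there is a map $f\in W^{1,n}_0(Q,\R^n)$, unbounded near the center, which satisfies \eqref{eq:defect} with $K^*\le C_0k$ and $\Sigma^*\le a$.
\end{lemma}
\begin{proof}
Choose blocks on disjoint intervals $I_1<I_2<\cdots$. In the $r$th block, replace $d_j$ by $d_j/r$, each scalar state $(v,w)$ by $(v/r,w/r^{n-1})$, and each matrix state $G$ by $G/r$. This preserves laminates and multiplies $\cN$, $J$ and $\cE$ by $r^{-n}$. Thus (B3) and (B4) persist, and summing over all blocks gives
\[
\sum_jd_j=\infty,\qquad\sum_j2^{-j}\int\cE\dd\nu_j<\infty.
\]
Set $d_j=0$ outside the blocks.

Let $Q_j$ be the open cube of volume $2^{-j}$ centered at $0$. Let $\bar\phi$ be the continuous function of $\max_l\abs{x_l}$ on $\overline{Q_0}\setminus\{0\}$ which vanishes on $\partial Q_0$ and increases inwards with slope $2^{j/n}d_j$ in $Q_j\setminus Q_{j+1}$. It gains $cd_j$ across this shell, so $\bar\phi(x)\to\infty$ as $x\to0$.

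Each shell consists of $2n$ convex pieces on which $\bar\phi$ is affine. If $j$ lies in a block, rotate the coordinates on each piece so that $\nabla\bar\phi=2^{j/n}d_je_1$. Then apply Lemma \ref{lem:laminate} to $\nu_j$ and the map $(\bar\phi,0)$, respectively $(\bar\phi,0,\dots,0)$. Choose the tolerance so small that the strict inequalities (B4) persist and the integrals of $\cE$ remain summable. In the matrix case this defines $f$. In the scalar case we obtain $(\phi,\psi)$ on the piece, and set $\xi=(\partial_2\psi,-\partial_1\psi,0,\dots,0)$ in the rotated coordinates. On the other shells, take $\phi=\bar\phi$ and $\xi=0$, respectively $f=(\bar\phi,0,\dots,0)$.

Since $\psi$ vanishes on the boundary of each piece, $\xi$ is an $L^{n'}$-convergent sum of divergence-free fields. The functions equal to $\phi$ outside $Q_j$ and constant on $\overline{Q_j}$ are Lipschitz and converge in $W^{1,n}_0(Q_0)$. So $\phi\in W^{1,n}_0(Q_0)$. It is continuous away from $0$ and equals $\bar\phi$ on every $\partial Q_j$, so it is essentially unbounded above near $0$. The same reasoning applies to $f$.

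On the set corresponding to an atom with label $m$, let $(K,A)=(C_0k_m,0)$ if the first alternative in (B4) holds, and let $(K,A)=(1,C_0a(2^{-m}))$ otherwise. On the remaining shells, let $(K,A)=(1,0)$. Then \eqref{eq:main} holds, respectively \eqref{eq:defect} holds with $\Sigma=A$. The sets $\{K>C_0k(s)\}$ and $\{A>C_0a(s)\}$ involve only labels with $2^{-m}<s$. By (B3), each has measure at most $2C_0s$.

Finally, let $\Lambda=(2C_0)^{1/n}$ and $Q=\Lambda^{-1}Q_0$. The function $(C_0\Lambda)^{-1}\phi(\Lambda x)$ and the field $\xi(\Lambda x)$ satisfy \eqref{eq:main} with data $C_0^{1-n}K(\Lambda x)$ and $C_0^{-1}A(\Lambda x)$. The map $(C_0\Lambda)^{-1}f(\Lambda x)$ satisfies \eqref{eq:defect} with data $K(\Lambda x)$ and $C_0^{-n}\Sigma(\Lambda x)$. These data obey the required bounds.
\end{proof}

\subsection{Two splittings}
For $P,R\ge0$, we say that a scalar state has \emph{type} $[P,R]$ if it equals $(Pe,-Re)$ for a unit vector $e\in\R^2$.

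\begin{lemma}\label{lem:split_scalar}
If $(P'-P)(R'-R)\le0$, then every state of type $[P,R]$ splits into two atoms of equal mass: a state of type $[P',R']$, and a \emph{remainder} $(v,w)$ with
\[
\abs v\le2P+P',\qquad\abs w\le2R+R',\qquad\ip vw=P'R'-2PR.
\]
\end{lemma}
\begin{proof}
The quantity $\ip{P'e'-Pe}{R'e'-Re}$ is non-positive at $e'=e$ and non-negative at $e'=-e$. It therefore vanishes for some unit vector $e'$. Take $(v,w)=2(Pe,-Re)-(P'e',-R'e')$, and use that $J$ is affine along rank-one lines.
\end{proof}

\begin{lemma}\label{lem:split_matrix}
Let $0<z\le b$. There is a laminate on $\R^{n\times n}$ with barycenter $b\,e_1\otimes e_1$ such that half of its mass lies on matrices $G^+$ with $\det G^+=z^n$ and $\abs{G^+}\le3b$, and half lies on matrices $G^-$ with $\det G^-=-z^n$ and all singular values in $[z/2,2z]$.
\end{lemma}
\begin{proof}
If $n\ge3$, first split into the matrices $\diag(b,0,\pm z,\dots,\pm z)$. Let $\varsigma$ be the product of the signs, with $\varsigma=1$ if $n=2$. Split the upper left $2\times2$ corner equally into
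\begin{equation}\label{eq:Gpm}
\begin{pmatrix}2b&z\\\varsigma z&\varsigma z^2/b\end{pmatrix}\quad\text{and}\quad-\begin{pmatrix}0&z\\\varsigma z&\varsigma z^2/b\end{pmatrix}.
\end{equation}
Their difference has rank one, their determinants are $\varsigma z^2$ and $-\varsigma z^2$, and their norms are at most $3b$ and $2z$.
\end{proof}

\begin{prop}\label{prop:simple}
If \eqref{eq:naive} fails, then $(k,a)$ admits matrix blocks.
\end{prop}
\begin{proof}
We have $\sum(k_ja_j)^{1/n}=\infty$. So there are intervals $I$ with $\min I$ arbitrarily large, and $t\in(0,1]$, for which the numbers $d_j=t(k_ja_j)^{1/n}$ satisfy $\sum_Id_j=1$. Take $\nu_j$ from Lemma \ref{lem:split_matrix} with $b=b_j$ and $z^n=b_j^n/k_j\le2^ja_j$, and give all its atoms the label $j$. Conditions (B1), (B3) and (B4) are immediate, and (B2) follows from $\sum d_j^n\le1$.
\end{proof}

\subsection{Moving the defect between scales}
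In the next lemma, either $\tau_j=k_j^{-1/n}$ for all $j$, or $\tau_j=0$ for all $j$.

\begin{lemma}\label{lem:transport}
Suppose that no weight satisfies $h_{j-1}^{1/n'}\le h_j^{1/n'}+\tau_j$ for all $j\ge1$. For every $N$, there are an interval $I=[N,N']$, numbers $h_j>0$, and numbers $\gamma_{j,i}\ge0$ for $j\le i$ in $I$, with the following properties. Writing $\ell_j=h_j^{1/n'}$ and $d_j=(k_j/h_j)^{1/(n-1)}$, we have
\begin{equation}\label{eq:marginals}
\frac1n\le\sum_jd_j\le1,\qquad\sum_i\gamma_{j,i}=\frac{d_j}{\ell_j},\qquad\sum_j\gamma_{j,i}\le\frac{a_ih_i}{\ell_i}.
\end{equation}
Moreover, if $\gamma_{j,i}>0$, then
\begin{equation}\label{eq:active}
\ell_{m-1}=\ell_m+\tau_m\qquad\text{for }j<m\le i.
\end{equation}
\end{lemma}
\begin{proof}
For $t>0$, let $\mathcal M(N',t)$ be the minimum of $\sum_{j=N}^{N'}(ta_jh_j+(n-1)d_j)$ under the constraints $\ell_{m-1}\le\ell_m+\tau_m$, $N<m\le N'$. It is attained, since each summand blows up as $h_j\to0$ or $h_j\to\infty$.

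Suppose that $\mathcal M(N',1)\le1$ for all $N'$. Then the minimizers satisfy $k_j\le h_j\le1/a_j$. A diagonal limit, extended by a constant to $j<N$, is a weight satisfying all the constraints, contrary to assumption. So fix $N'$ with $\mathcal M(N',1)>1$. The function $t\mapsto\mathcal M(N',t)$ is concave, and hence continuous. Testing with large constants shows that it tends to $0$ as $t\to0$. Fix $t\in(0,1)$ with $\mathcal M(N',t)=1$, and take a minimizer.

Put $\mu_j=d_j/\ell_j$ and $\sigma_j=ta_jh_j/\ell_j$. The derivative of the minimized sum with respect to $\ell_j$ is $n'(\sigma_j-\mu_j)$, and the constraints are affine in $\ell$. The Karush--Kuhn--Tucker conditions give $y_m\ge0$, with $y_N=y_{N'+1}=0$, such that $y_{j+1}-y_j=\mu_j-\sigma_j$ and such that the $m$th constraint is an equality whenever $y_m>0$. In particular, $y_m=\sum_{j<m}(\mu_j-\sigma_j)$ and $\sum\mu_j=\sum\sigma_j$.

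Divide a segment into consecutive intervals of lengths $\mu_j$, and also into consecutive intervals of lengths $\sigma_i$. Let $\gamma_{j,i}$ be the length of the overlap of the $j$th interval of the first kind with the $i$th of the second. If $\gamma_{j,i}>0$, then $j\le i$ because $y\ge0$, and $y_m>0$ for $j<m\le i$. This gives \eqref{eq:active} and the last two parts of \eqref{eq:marginals}. Finally,
\[
\sum_ita_ih_i=\sum_{j,i}\gamma_{j,i}\ell_i\le\sum_{j,i}\gamma_{j,i}\ell_j=\sum_jd_j,
\]
so $(n-1)\sum d_j\le1\le n\sum d_j$.
\end{proof}

\begin{prop}\label{prop:defect}
Let $n\ge2$.
\begin{enumerate}
\item If no weight satisfies \eqref{W3}, then $(k,a)$ admits scalar blocks.
\item If no weight is non-decreasing and $\sum1/k_j<\infty$, then $(k,a)$ admits matrix blocks.
\end{enumerate}
In both cases, the constant depends only on $n$.
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:transport}, with $\tau_j=k_j^{-1/n}$ in case (1) and $\tau_j=0$ in case (2). In case (2), take $N$ so large that $\prod_{m\ge N}(1+1/k_m)^2\le2$. The numbers $d_j$ satisfy (B1). Since $d_j\le1$, we have $h_j\ge k_j\ge1$.

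\emph{Step 1: volumes.} Put $\alpha_{j,i}=\gamma_{j,i}\ell_j/d_j$ and $\beta_{j,i}=\gamma_{j,i}\ell_i/(a_ih_i)$, so that $\sum_i\alpha_{j,i}=1$ and $\sum_j\beta_{j,i}\le1$. Retain only the pairs with $\alpha_{j,i}\ge2^{j-i-2}$. For each $j$, these carry at least half of $\sum_i\alpha_{j,i}$. For each retained pair, we build a laminate $\nu_{j,i}$ with barycenter $b_j\,e_1\otimes e_1$. We let $\nu_j$ be their convex combination with coefficients proportional to $\alpha_{j,i}$. These coefficients are at most $2\alpha_{j,i}$.

Fix a retained pair, and drop the subscripts of $\alpha,\beta,\gamma$. For $j\le m\le i$, define
\[
V_m=2^{-j}4^{j-m}\alpha,\qquad Z_m=4^{m-j}\Bigl(\frac{\ell_j}{\ell_m}\Bigr)^{\frac1{n-1}}\frac{b_j^n}{k_j}.
\]
Since $b_j^n/k_j=2^jd_j/h_j$, we have
\begin{equation}\label{eq:VZ}
V_mZ_m=\gamma\ell_m^{-1/(n-1)}=\gamma\ell_m/h_m.
\end{equation}
Let $m_*$ be the first $m\in[j,i]$ with $V_m\le2^{-i}\beta$, or $i$ if there is none. As $V_j\ge2^{-i-2}$ and $\beta\le1$, we have $2^{-i-2}\beta\le V_{m_*}\le2^{-i}\beta+V_i$. Together with \eqref{eq:VZ} and $\ell_{m_*}\ge\ell_i$, this gives
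\begin{equation}\label{eq:last}
Z_{m_*}\le4\cdot2^ia_i.
\end{equation}

We construct $\nu_{j,i}$ in stages $m=j,\dots,m_*$. After stage $m$, atoms of total mass $4^{j-m}/2$ are \emph{active}, and only these are split further. The inactive atoms created at stage $m$ receive the label $m$. The atoms still active at the end receive the label $i$. The atoms created at stage $m$ have total volume at most $CV_m$. For fixed $m$, the sum of $V_m$ over all retained pairs with $j\le m\le i$ is at most $\sum_{j\le m}2^{-j}4^{j-m}\le2^{1-m}$. Together with $V_{m_*}\le2^{-i}\beta+V_i$ and $\sum_j\beta_{j,i}\le1$, this proves (B3).

For (B2), it suffices to show that
\begin{equation}\label{eq:cost}
2^{-j}\alpha\int\cE\dd\nu_{j,i}\le C(\alpha d_j^n+\gamma\ell_j),
\end{equation}
since the right sides sum to at most $C\sum d_j$. We now describe the stages and check (B4) and \eqref{eq:cost}.

\emph{Step 2: scalar states.} With $\delta_m$ as in \eqref{eq:delta}, the quantity $\delta_mk_m=(k_m/h_m)^{1/n'}$ is at most $1$. By \eqref{eq:active}, it is non-decreasing on $[j,i]$. Put $P_m=(\delta_mk_mZ_m)^{1/n}$ and $R_m=Z_m/P_m$. Then
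\[
P_m^n\le Z_m\le R_m^{n'}=\delta_mh_mZ_m.
\]
The barycenter has type $[b_j,0]$, and $P_j^n=\delta_jb_j^n\le b_j^n$. At stage $j$, use Lemma \ref{lem:split_scalar} to pass to an active state of type $[P_j,R_j]$. The remainder has $\abs v\le3b_j$, $\abs w\le R_j$ and $J=Z_j=b_j^n/k_j$, so it satisfies (B4).

At stage $m>j$, let $\rho=(1+\delta_m)^{1/(2n-2)}\le\sqrt2$. By \eqref{eq:active}, $Z_m=4\rho^2Z_{m-1}$. Hence $P_m\ge P_{m-1}$ and $R_m\le8R_{m-1}$. We may therefore apply Lemma \ref{lem:split_scalar} twice, moving the active state through the types
\[
[P_{m-1},R_{m-1}]\ \longrightarrow\ [\rho P_{m-1}/4,\,8R_{m-1}]\ \longrightarrow\ [P_m,R_m].
\]
Both remainders have $\abs v\le3P_m$ and $\abs w\le24R_{m-1}$. Their values of $J$ are $2(\rho-1)Z_{m-1}$ and $4\rho(\rho-1)Z_{m-1}$. Each is at least $c\delta_mZ_m=cP_m^n/k_m$, so the first alternative of (B4) holds. The final active state has $\cN+\abs J\le2Z_{m_*}$, and satisfies the second alternative by \eqref{eq:last}.

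By \eqref{eq:VZ}, $V_mR_m^{n'}=\gamma\tau_m$. The left side of \eqref{eq:cost} is thus at most $C(\alpha d_j^n+\gamma\sum_{m=j}^i\tau_m)$. By \eqref{eq:active}, the last sum equals $\tau_j+\ell_j-\ell_i\le\ell_j$. This proves (1).

\emph{Step 3: matrix states.} Now $\ell_m$ is constant on $[j,i]$, so $Z_m=4Z_{m-1}$. At stage $j$, apply Lemma \ref{lem:split_matrix} with $b=b_j$ and $z^n=Z_j$, and declare the matrices $G^-$ active. The matrices $G^+$ satisfy (B4). All active matrices will have negative determinant, and singular values within a factor $4$ of one another.

At stage $m>j$, perform the following splitting twice. In a singular value decomposition of an active matrix $G$, replace the least singular value $t$ by $2(1+1/k_m)t$ or by $-2t/k_m$, with equal masses. The first matrix remains active, and its singular values lie in $[t,4t]$. The second has norm at most $4t$ and determinant $2\abs{\det G}/k_m\ge2t^n/k_m$, so it satisfies (B4).

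By the choice of $N$, the active matrices after stage $m$ satisfy $Z_m\le\abs{\det G}\le2Z_m$. Thus all atoms created at stage $m$, other than the $G^+$, have $\cE\le CZ_m$. In particular, the final active atoms satisfy (B4) by \eqref{eq:last}. Since $1/h_m\le d_m^{n-1}\le d_m$, \eqref{eq:VZ} gives $\sum_mV_mZ_m\le\gamma\ell_j\sum_md_m\le\gamma\ell_j$. This proves \eqref{eq:cost}, and hence (2).
\end{proof}

\subsection{Moving the distortion between scales}

\begin{prop}\label{prop:distortion}
Let $n=2$. If no weight satisfies \eqref{W2}, then $(k,a)$ admits matrix blocks with an absolute constant.
\end{prop}
\begin{proof}
Fix $N$. On $I=[N,N']$, consider $h_j\ge0$, and $\beta_{j,m}\ge0$ for $j\le m$ with $\sum_j\beta_{j,m}=1$. Write $\theta_{j,m}=2^{j-m}\beta_{j,m}$ and $\kappa_{j,m}=k_m/(k_m+h_j)$. For $t>0$, put
\[
\mathcal M(N',t)=\min_h\max_\beta\Bigl(\sum_jta_jh_j+\sum_{j\le m}\theta_{j,m}\kappa_{j,m}\Bigr).
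\]
The expression is affine in $\beta$, and is convex and uniformly coercive in $h$. By the minimax theorem, it has a saddle point.

Suppose that $\mathcal M(N',1)\le1$ for all $N'$. A diagonal limit of minimizers then satisfies \eqref{W1} and \eqref{W2} with all indices restricted to $[N,\infty)$. It tends to infinity, so only finitely many entries vanish. Set these entries, and those with $j<N$, equal to $1$. The indices $j<N$ add at most $2^{N-m}$ to the $m$th term of \eqref{W2}, so we obtain a weight satisfying \eqref{W2}, a contradiction. As in Lemma \ref{lem:transport}, we can therefore fix $N'$ and $t<1$ with $\mathcal M(N',t)=1$.

Take a saddle point. Minimality in $h_j$ gives
\begin{equation}\label{eq:saddle}
\sum_m\theta_{j,m}\kappa_{j,m}^2/k_m\le ta_j,\quad\text{with equality if }h_j>0.
\end{equation}
Define $d_j=\frac18\sum_m\theta_{j,m}\kappa_{j,m}$. Multiplying \eqref{eq:saddle} by $h_j$ shows that $ta_jh_j\le8d_j$. Thus $1/16\le\sum d_j\le1/8$, which gives (B1).

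If $b_j^2\le2^ja_j$, let $\nu_j$ be the Dirac mass at $b_j\,e_1\otimes e_1$, with label $j$. Otherwise, consider the probabilities $\alpha_m=\theta_{j,m}\kappa_{j,m}/(8d_j)$, and retain those $m$ for which
\[
\kappa_{j,m}\ge d_j\quad\text{and}\quad\kappa_{j,m}/k_m\le a_j/(2d_j).
\]
The first condition removes probability at most $1/4$, because $\sum_m\theta_{j,m}\le2$. So does the second, by \eqref{eq:saddle} and Markov's inequality.

For a retained $m$, put $\Lambda=\kappa_{j,m}/d_j\ge1$ and $z^2=\Lambda b_j^2/k_m$. Then $z^2\le2^ja_j<b_j^2$. Split $b_j\,e_1\otimes e_1$ into $G^+$ and $G^-$ as in \eqref{eq:Gpm}. Then split $G^+$ by multiplying its first row by $\Lambda$ or by $0$, in the proportions $1/\Lambda$ and $1-1/\Lambda$. The first of these matrices has norm at most $3\Lambda b_j$ and determinant $\Lambda z^2=(\Lambda b_j)^2/k_m$; give it the label $m$. The second one and $G^-$ have norm at most $2z$; give them the label $j$. Thus (B4) holds.

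Let $\nu_j$ be the convex combination of these laminates with coefficients proportional to $\alpha_m$. The stretched atom with label $m$ has volume at most $2^{-j}\alpha_m/\Lambda\le2^{-m}\beta_{j,m}$, and the other atoms have total volume at most $2^{-j}$. This gives (B3). The integral of $\cE$ against each of the combined laminates is at most $C\Lambda b_j^2=C2^jd_j\kappa_{j,m}\le C2^jd_j$. The last bound also holds for the Dirac masses, and (B2) follows.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Sufficiency was shown in Section \ref{sec:suff}. Suppose that no positive sequence satisfies \eqref{W1}--\eqref{W3}. By Lemmas \ref{lem:high} and \ref{lem:plane}, either no weight satisfies \eqref{W3}, or $n=2$ and no weight satisfies \eqref{W2}. Proposition \ref{prop:defect}(1) or Proposition \ref{prop:distortion} then provides scalar blocks, and Lemma \ref{lem:glue} gives the required solution.
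\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
Non-decreasing sequences satisfy \eqref{W3}. By Theorem \ref{thm:general} and Lemma \ref{lem:high}, $(k,a)$ therefore forces continuity exactly when a non-decreasing weight exists. Now apply Lemma \ref{lem:monotone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:maps}]
For (1), apply Theorem \ref{thm:general} to the coordinates of $f$. In (2), we have $\sum1/k_j<\infty$. Moreover, as above, either no weight is non-decreasing, or $n=2$ and no weight satisfies \eqref{W2}.

Let $C_0=C_0(n)$ be a constant valid in Propositions \ref{prop:defect}(2) and \ref{prop:distortion}. The properties just listed persist if $k$ is replaced by the comparable profile $\max(1,k/C_0)$. Lemma \ref{lem:glue} then gives a map, unbounded near $0$, with $K^*\le\max(C_0,k)$ and $\Sigma^*\le a$. Since $k$ is unbounded, $k(s_0)\ge C_0$ for some $s_0>0$. Restrict the map to a cube centered at $0$ of volume at most $s_0$.
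\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spaces}]
Clearly (b) implies (c), and (c) implies (d). Proposition \ref{prop:simple} and Lemma \ref{lem:glue} show that (d) implies (a).

Suppose that (b) fails. Then some profiles $k\in X$ and $a\in Y$ do not force continuity. Take the unbounded solution $\phi\in W^{1,n}_0(Q)$ of Theorem \ref{thm:general}; we may assume that $K\ge1$. Apply Lemma \ref{lem:bands} to $u=\phi^+$ with $N=0$. In the spirit of the pseudo-rearrangements of Alvino and Trombetti \cite{AT}, define
\[
\bar K(s)=2^j\int_{E_j}K,\qquad\bar A(s)=2^j\int_{E_j}A\qquad\text{for }2^{-j-1}<s\le2^{-j}.
\]
As $\abs{E_j}\le2^{-j}$, we have $\int_0^1(\bar K-t)^+\le\int_Q(K-t)^+$ for all $t\ge0$. Hence $\int_0^s\bar K^*\le\int_0^sk$ for all $s$, and $1+\bar K^*\in X$. Likewise $1+\bar A^*\in Y$.

Since $\ip{\nabla u_j}{\xi}$ has integral zero, $\int_{E_j}\abs{\nabla u}^n/K\le\int_{E_j}A$. H\"older's inequality gives
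\[
\int_{E_j}\abs{\nabla u}\le\Bigl(\int_{E_j}A\Bigr)^{1/n}\Bigl(\int_{E_j}K\Bigr)^{1/n}2^{-j(1-2/n)}.
\]
By Lemma \ref{lem:bands} and the Hardy--Littlewood rearrangement inequality for three functions,
\[
\infty=\norm u_{L^\infty}\le C\int_0^1(\bar K\bar A)^{\frac1n}s^{\frac1n-1}\dd s\le C\int_0^1(\bar K^*\bar A^*)^{\frac1n}s^{\frac1n-1}\dd s.
\]
Thus (a) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:scales}]
Condition \eqref{eq:naive} is equivalent to $\sum(k_ja_j)^{1/n}<\infty$. In (1), we have $(2^{-j/p}k_j)\in\ell^{r_1}$ and $(2^{j/p}a_j)\in\ell^{r_2}$, so sufficiency follows from H\"older's inequality.

For the other cases, recall that $g\in L^p\log^\alpha L$ exactly when $\int_0^1g^*(s)^p\log^\alpha(e/s)\dd s<\infty$, and that $g\in\exp L$ exactly when $g^*(s)\le C\log(e/s)$; see \cite[Section 4.6]{BS}. Hence $\sum j^\theta k_ja_j<\infty$, where $\theta$ equals $\alpha/p+\beta/q$, $\mu$ and $\mu-1$ in (2), (3) and (4), respectively. If $\theta>n-1$, H\"older's inequality gives \eqref{eq:naive}.

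For necessity, write $\ell=\log(1/s)$ and $w=\ell^{-1}(\log\ell)^{-3/2}$ for small $s$. In (1), choose $\theta_1>1/r_1$ and $\theta_2>1/r_2$ with $\theta_1+\theta_2=n$, and take $k=s^{-1/p}\ell^{-\theta_1}$ and $a=s^{-1/q}\ell^{-\theta_2}$. In (2), (3) and (4) with $\theta\le n-1$, take $(k,a)$ to be, respectively,
\[
\Bigl(\Bigl(\frac w{s\ell^\alpha}\Bigr)^{\frac1p},\Bigl(\frac w{s\ell^\beta}\Bigr)^{\frac1q}\Bigr),\qquad\Bigl(\frac w{s\ell^\mu},1\Bigr),\qquad\Bigl(\frac{\ell}{\sqrt{\log\ell}},\frac w{s\ell^\mu}\Bigr).
\]
These functions are non-increasing near $0$, and we extend them by constants. They lie in the required spaces and satisfy $ska\ge\ell^{-n}(\log\ell)^{-2}$ near $0$, so \eqref{eq:naive} fails. In (4), $\exp(\lambda k)$ is integrable for every $\lambda$, so Proposition \ref{prop:simple} and Lemma \ref{lem:glue} give the last assertion.
\end{proof}

\begin{rem}\label{rem:examples}
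We end with the examples promised in the introduction. Let $j_r=4^r$ and
\[
\Theta=1+\sum_{r\ge2}c_r2^{j_r}\chi_{(0,2^{-j_r}]},\qquad\text{where }\sum_rc_r^{1/n}<\infty.
\]
Both $(1,\Theta)$ and $(\Theta,1)$ satisfy \eqref{eq:naive}.

First, let $(k,a)=(1,\Theta)$ with $c_r=4^{-r}$. A non-decreasing weight would satisfy $h_j\ge cj^{n-1}$ by \eqref{eq:weight}. Since $a_{j_r}\ge1/j_r$, this contradicts \eqref{W1}. Thus \eqref{eq:test} fails, and \eqref{eq:naive} is not sufficient when $n\ge3$. When $n=2$, take $h_j=\min_r(r^2+\abs{j-j_r})^2$. Then $\sqrt h$ is $1$-Lipschitz, which gives \eqref{W3} and bounds the $m$th term of \eqref{W2} by $C/h_m$. Also $\sum1/h_m\le C\sum r^{-2}$ and $\sum a_jh_j\le C+C\sum r^44^{-r}$. So this pair forces continuity, and \eqref{eq:test} is not necessary in the plane.

Next, let $n=2$ and $(k,a)=(\Theta,1)$ with $c_r=r^{-2}\log^{-3}r$. The sequence $(2^jk_j)^{1/2}$ is a non-decreasing weight, so \eqref{eq:test} holds. Given any positive $h$, let $\eps$ be the term $m=j_r$ of \eqref{W2}, and let $I_r=\{j\le j_r:2^{j-j_r}\ge1/r\}$. If $\eps\le1/(2r)$, then $a_jh_j\ge c_r/(2\eps)$ for all $j\in I_r$, by the computation in Lemma \ref{lem:plane}. As $I_r$ has at least $\log r$ elements, we get in all cases
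\[
\eps+\sum_{j\in I_r}a_jh_j\ge\min\Bigl(\frac1{2r},\frac1{r\log r}\Bigr).
\]
The sets $I_r$ are disjoint, so \eqref{W1} or \eqref{W2} fails. Hence neither \eqref{eq:test} nor \eqref{eq:naive} is sufficient in the plane.
\end{rem}

\end{document}
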